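\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[]{The Hermite-Hadamard inequality holds in all dimensions up to a universal dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega \subset \mathbb{R}^n$ be a bounded convex domain. Let $\Omega_\lambda$ be the copy of $\Omega$ that is scaled by $\lambda$ and has the same center of mass as $\partial\Omega$. We prove that every convex function $f$ satisfies
$$ \frac{1}{|\Omega_{c}|}\int_{\Omega_{c}} f~d\mathcal{H}^n \leq \frac{1}{|\partial\Omega|}\int_{\partial\Omega} f~d\mathcal{H}^{n-1} \leq \frac{1}{|\Omega_{C}|}\int_{\Omega_{C}} f~d\mathcal{H}^n $$
with $c=1/48$ and $C=10^6$, in every dimension and with no assumption on the sign of $f$ or the shape of $\Omega$. The main tool is a version of Borell's lemma for convex sets that are not symmetric, which we derive from the K\"ahler-Einstein equation. We also determine two sharp constants in the undilated inequality for nonnegative functions: $2n/(n+1)$ for affine functions, and $n-1$ for convex functions on centrally symmetric domains.
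\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction.} On an interval, the mean of a convex function is at most the mean of its two boundary values. This is the Hermite-Hadamard inequality. Let now $\Omega\subset\mathbb{R}^n$, $n\geq 2$, be a bounded convex domain. We write $\mu$ for normalized volume on $\Omega$, $\nu$ for normalized surface measure on $\partial\Omega$, and $m_\Omega$, $m_{\partial\Omega}$ for their centers of mass. One would like to have
\begin{equation}\label{hope}
\int_\Omega f~d\mu\leq \int_{\partial\Omega} f~d\nu \qquad\mbox{for all convex } f.
\end{equation}
Affine functions show that this requires $m_\Omega=m_{\partial\Omega}$, and Pasteczka \cite{past} conjectured that nothing else is needed. Kravitz \& Lee \cite{kl} confirmed this for nearly spherical domains. Nazarov \cite{naz} then proved the conjecture in the plane and disproved it for $n\geq 3$. The related comparison of mean distances, conjectured by Zaporozhets and Tarasov, also fails for $n \geq 3$ \cite{lot,shen}.

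Steinerberger \cite{stein} proposed to assume $f|_{\partial\Omega}\geq 0$ and to allow a constant factor on the right of \eqref{hope}. He obtained the factor $2\pi^{-1/2}n^{n+1}$. Beck et al.\ \cite{beck} reduced it to order $n^{3/2}$ and Larson \cite{larson} to $n$, which is sharp for subharmonic functions. Theorem 5 below shows that linear growth is unavoidable even for convex functions on symmetric domains. The dimension-free estimates of \cite{beck,lu} replace $|\Omega|/|\partial\Omega|$ by the larger quantity $|\Omega|^{1/n}$ and so do not compare the two averages.

The existing versions of \eqref{hope} thus either restrict the domain, or restrict the sign of $f$ and lose a factor that grows with the dimension. We show that none of this is necessary if the constant is used to scale the domain instead of the function.

\subsection{Results.} All convex functions are defined on $\mathbb{R}^n$. This costs nothing, since a continuous convex function on $\overline\Omega$ is a uniform limit of such functions. For $\lambda>0$, let
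$$\Omega_\lambda=m_{\partial\Omega}+\lambda(\Omega-m_\Omega).$$

\begin{theorem}
Let $c=1/48$ and $C=10^6$. For every bounded convex domain $\Omega\subset\mathbb{R}^n$ and every convex function $f$,
$$ \frac{1}{|\Omega_{c}|}\int_{\Omega_{c}} f~d\mathcal{H}^n \leq \frac{1}{|\partial\Omega|}\int_{\partial\Omega} f~d\mathcal{H}^{n-1} \leq \frac{1}{|\Omega_{C}|}\int_{\Omega_{C}} f~d\mathcal{H}^n .$$
\end{theorem}

In other words, volume and surface measure are equivalent in the convex order up to a universal dilation. The position of $\Omega_\lambda$ is forced by affine functions. By Strassen's theorem \cite{strassen}, the first inequality says that there is a martingale carrying the uniform measure on $\Omega_c$ exactly onto the surface measure. A transport of this kind, starting from $\Omega$ itself, was suggested in \cite{stein} as a route to \eqref{hope}.

For nonnegative functions one can take the dilation arbitrarily close to 1.

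\begin{theorem}
Suppose $m_\Omega=0$ and $0<\theta<1$. If $f$ is convex and $f|_{\partial\Omega}\geq0$, then
$$ \frac{1}{|\theta\Omega|}\int_{\theta\Omega} f~d\mathcal{H}^n\leq \frac{24}{1-\theta}\cdot\frac{1}{|\partial\Omega|}\int_{\partial\Omega}f~d\mathcal{H}^{n-1}.$$
No constant smaller than $\theta/(e(1-\theta))$ works in all dimensions.
\end{theorem}

There is no analogue for subharmonic functions. On $(-1,1)^{n-1}\times(-\varepsilon,\varepsilon)$, the functions $\psi(x_1,\dots,x_{n-1})+Mx_n^2$, with $\psi$ a bump function and $M$ large, force a constant of at least $\theta^{1-n}$ as $\varepsilon\to0$.

Both theorems rest on an inequality for log-concave measures. We write $\Ent_\eta(F)=\int F\log F\,d\eta-\int F\,d\eta\,\log\int F\,d\eta$.

\begin{theorem}
Let $\eta$ be a probability measure on $\mathbb{R}^n$ with a log-concave density and center of mass $0$. Every convex Lipschitz function $g\geq0$ satisfies
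$$\Ent_\eta(g^2)\leq 4\int g(x)\,\langle x,\nabla g(x)\rangle~d\eta(x).$$
\end{theorem}

\begin{corollary}
Let $\eta$ be as in Theorem 3, let $B$ be closed and convex, and suppose that $P=\eta(B^c)$ satisfies $0<P<e^{-4}$. Then, for all $k>1$,
\begin{equation}\label{borell}
\eta\big((kB)^c\big)\leq \frac{4}{k-1}\cdot\frac{P}{\log(1/P)-4}.
\end{equation}
If $P\leq e^{-8}$, then also $\eta\big((110B)^c\big)\leq P^2$.
\end{corollary}

For $B=-B$, estimates of this type go back to Borell \cite{borell} and, in sharp form, to Lov\'asz \& Simonovits \cite{ls} and Gu\'edon \cite{guedon}. Tsuji \cite{tsuji} gave an entropy formulation for even functions. The symmetry is essential in those arguments. Here it is replaced by the assumption that $\eta$ is centered, and we know of no earlier dimension-free bound in this generality.

The constants in Theorem 1 are not optimal. The next result shows how large $c$ could be.

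\begin{theorem}
If $f$ is affine and nonnegative on $\Omega$, then
$$\int_\Omega f~d\mu\leq\frac{2n}{n+1}\int_{\partial\Omega}f~d\nu.$$
Equivalently, $\Omega_{(n+1)/(2n)}\subset\Omega$. In particular, $\|m_\Omega\|\leq \frac{2n}{n+1}\|m_{\partial\Omega}\|$ whenever $\Omega\subset\mathbb{R}^n_{\geq0}$. The constant is optimal in all three statements.
\end{theorem}

The last inequality answers a question from \cite{stein}. For $n=2$, Theorem 4 gives $m_{\partial\Omega}-m_\Omega\in\frac14(\overline\Omega-m_\Omega)$. This implies the theorem of Nazarov, Ryabogin \& Yaskin \cite{nry} that, in each direction, the two centers differ by at most $1/6$ of the width. For the distance between the centers in higher dimensions, see Myroshnychenko, Ryabogin, Tatarko \& Yaskin \cite{mrty}.

Taking $f=\mbox{dist}(\cdot,\Omega)$ shows that the first inequality of Theorem 1 requires $\Omega_c\subset\Omega$. The best constant valid in all dimensions therefore lies between $1/48$ and $1/2$. We conjecture, but have not proved, that $c=(n+1)/(2n)$ is admissible in $\mathbb{R}^n$. For $n=1$ this would be the classical inequality.

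Our last result measures exactly how badly \eqref{hope} fails for symmetric domains.

\begin{theorem}
Let $n\geq3$ and $\Omega=-\Omega$. If $f$ is convex and $f|_{\partial\Omega}\geq0$, then
$$\int_\Omega f~d\mu\leq (n-1)\int_{\partial\Omega}f~d\nu,$$
and $n-1$ cannot be replaced by a smaller number.
\end{theorem}

The same statement for $n=2$ is contained in Nazarov's theorem.

\section{Proof of Theorem 1 and Theorem 2}

\subsection{Outline.} We compare the mass that $\mu$ and $\nu$ give to the complement of a convex set. Slicing $\Omega$ into parallel chords shows that $\mu$ exceeds $\nu$ by at most a logarithmic factor. By \eqref{borell}, dilating the set gains exactly such a factor. Integration over the sublevel sets of $f$ then gives Theorem 2, and subtracting a suitable affine function removes the sign condition. The Corollary, which we use here for $\eta=\mu$, is proved in \S3.

\subsection{Chords.} The following notation is used throughout. For a unit vector $\omega$, let $D$ be the projection of $\Omega$ onto $\omega^\perp$. Let $\ell(x)$ be the length of the chord of $\Omega$ above $x\in D$; this is a positive concave function. Averages over $D$ are denoted by $\langle\cdot\rangle$.

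Let $\nu_\omega$ be the law of the boundary point obtained by choosing $x\in D$ uniformly and then one of the two endpoints of its chord, each with probability $1/2$. If $\mathbf{n}$ is the unit normal, then
$$d\nu_\omega=\frac{|\mathbf{n}\cdot\omega|}{2|D|}\,d\mathcal{H}^{n-1}.$$
Integrating over $\omega$, as in Cauchy's surface area formula, shows that
\begin{equation}\label{cauchy}
\nu \mbox{ is an average of the measures } \nu_\omega, \mbox{ with weights proportional to } |D|.
\end{equation}
We also use Gr\"unbaum's inequality \cite{grun,lv}: a centered log-concave probability measure gives mass at least $1/e$ to every half-space containing $0$. Consequently, a convex set whose complement has mass less than $1/e$ contains $0$ in its interior.

Let $\Psi(u)=u\log(e/u)$ for $0\leq u\leq1$ and $\Psi(u)=1$ for $u\geq1$. This function is concave and nondecreasing.

\begin{lemma}
Let $B\subset\mathbb{R}^n$ be closed and convex.
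\begin{enumerate}
\item[(a)] We have $\mu(B^c)\leq\Psi(2\nu(B^c))$.
\item[(b)] If $m_\Omega=0$ and $\mu(B^c)\leq1/50$, then $\nu((2B)^c)\leq\sqrt{2\mu(B^c)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cauchy} and Jensen's inequality, it suffices to prove both claims for each $\nu_\omega$. Rescale so that $\langle\ell\rangle=|\Omega|/|D|=1$, and let $S(t)=|\{\ell>t\}|/|D|$. Then $S(0)=1$, $\int_0^\infty S=1$, and $S$ is log-concave by the Brunn-Minkowski inequality. We claim that, for $t>0$,
\begin{equation}\label{tails}
\int_t^\infty S(r)~dr\leq e^{-t}\qquad\mbox{and}\qquad 1-S(t)\leq t.
\end{equation}
The function $S(r)-e^{-r}$ has integral $0$ and changes sign at most once, from positive to negative. This gives the first bound. For the second we may assume $t<1$ and $S(t)<1$; then $S(t)>0$ because $\int S=1$. Log-concavity gives $S(r)\leq S(t)^{r/t}$ for $r\geq t$, and hence
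$$1\leq t+\frac{tS(t)}{\log(1/S(t))}\leq t+\frac{tS(t)}{1-S(t)}=\frac{t}{1-S(t)}.$$

(a) Let $E\subset D$ consist of the points whose chord has an endpoint outside $B$, and let $u=|E|/|D|\leq2\nu_\omega(B^c)$. All other chords lie in $B$. Therefore
$$\mu(B^c)\leq\langle\ell\,1_E\rangle\leq tu+\int_t^\infty S(r)~dr\leq tu+e^{-t}.$$
Letting $t\to\log(1/u)$ gives $\mu(B^c)\leq\Psi(u)$.

(b) We know that $0\in B$, and we first show that $\omega/3\in B$. Otherwise there is a linear function $\phi$ with $\phi(\omega)=1$ and $\phi<1/3$ on $B$. Every chord meets the slab $\{0\leq\phi<1/3\}$ in length at most $1/3$, so the slab has $\mu$-measure at most $1/3$. Thus $\mu(B^c)\geq1/e-1/3>1/50$, a contradiction. In the same way $-\omega/3\in B$.

Now let $E$ consist of the points whose chord has an endpoint outside $2B=B+B$, and let $u=|E|/|D|\geq\nu_\omega((2B)^c)$. No point of the chord within distance $1/3$ of such an endpoint belongs to $B$. By \eqref{tails},
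$$\mu(B^c)\geq\big\langle\min(\ell,1/3)\,1_E\big\rangle\geq\int_0^{1/3}(u-t)_+~dt=\frac12\min(u,1/3)^2+\frac13(u-1/3)_+.$$
Since $\mu(B^c)<1/18$, we get $u<1/3$ and $u^2\leq2\mu(B^c)$.
\end{proof}

\subsection{Proof of Theorem 2.} We prove the inequality here. The lower bound for the constant is shown in \S4.2.

\begin{proof}
Let $B$ be closed and convex and let $k>1$. We claim that
\begin{equation}\label{sets}
\mu\big((kB)^c\big)\leq\max\left\{24,\frac{22}{k-1}\right\}\nu(B^c).
\end{equation}
Write $u=2\nu(B^c)$ and $P=\mu(B^c)$. There is nothing to prove if $u\geq1/12$. Otherwise Lemma 1(a) gives $P\leq\Psi(1/12)<1/e$, so $0\in B$ and $B\subset kB$. We may then assume $P>0$, and hence $u>0$. With $w=\log(e/u)$, Lemma 1(a) reads
$$P\leq uw=we^{1-w}.$$
If $w\leq12$, then $\mu((kB)^c)\leq P\leq12u$. If $w>12$, then
$$\log(1/P)-4\geq w-5-\log w\geq\frac{3w}{8},$$
and \eqref{borell} gives
$$\mu\big((kB)^c\big)\leq\frac{4}{k-1}\cdot\frac{uw}{3w/8}\leq\frac{11u}{k-1}.$$
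This proves \eqref{sets}.

Replacing $f$ by $\max(f,0)$, we may assume $f\geq0$. Apply \eqref{sets} with $B=\{f\leq t\}$ and $k=1/\theta$, so that $(kB)^c=\{x:f(\theta x)>t\}$. Integration over $t>0$ gives
\begin{equation}\label{theta}
\int f(\theta x)~d\mu(x)\leq\max\left\{24,\frac{22\,\theta}{1-\theta}\right\}\int f~d\nu. \qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem 1.} The next lemma turns a factor in front of the integral into a dilation.

\begin{lemma}
Let $U,W$ be bounded random vectors and let $A>1$. Suppose that $\mathbb{E}f(U)\leq A\,\mathbb{E}f(W)$ for all convex $f\geq0$. Then every convex $f$ satisfies
$$\mathbb{E}f\left(\mathbb{E}W+\frac{U-\mathbb{E}U}{A}\right)\leq\mathbb{E}f(W).$$
\end{lemma}

\begin{proof}
Let $p=(A\,\mathbb{E}W-\mathbb{E}U)/(A-1)$, and let $a\leq f$ be affine with $a(p)=f(p)$. We have $A\,\mathbb{E}a(W)-\mathbb{E}a(U)=(A-1)f(p)$. The hypothesis, applied to $f-a$, therefore gives
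$$\frac1A\,\mathbb{E}f(U)+\left(1-\frac1A\right)f(p)\leq\mathbb{E}f(W).$$
By convexity, the left side is at least $\mathbb{E}f\left(U/A+(1-1/A)p\right)$, which is the quantity in the statement.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Translate so that $m_\Omega=0$, and let $X$ and $Z$ have laws $\mu$ and $\nu$. By \eqref{theta}, Lemma 2 applies with $U=X/2$, $W=Z$ and $A=24$. This is the first inequality.

For the second, we claim that every closed convex set $B$ satisfies
$$\nu\big((220B)^c\big)\leq e^8\mu(B^c).$$
Let $P=\mu(B^c)$. The claim is trivial if $P>e^{-8}$. It is also trivial if $P=0$, since then $\overline\Omega\subset B\subset220B$. In the remaining case the Corollary gives $\mu((110B)^c)\leq P^2$, and Lemma 1(b), applied to $110B$, gives $\nu((220B)^c)\leq\sqrt2\,P$.

Integration over sublevel sets now shows that $\mathbb{E}f(Z/220)\leq e^8\,\mathbb{E}f(X)$ for all convex $f\geq0$. Let $\lambda=220e^8<10^6$. Lemma 2, with the conclusion applied to the convex function $f(\mathbb{E}Z+\lambda\,\cdot)$, yields
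$$\mathbb{E}f(Z)\leq\mathbb{E}f(\mathbb{E}Z+\lambda X)$$
for every convex $f$. The right side is convex in $\lambda$ and, since $\mathbb{E}X=0$, minimal at $\lambda=0$. We may therefore increase $\lambda$ to $10^6$.
\end{proof}

\section{Proof of Theorem 3}

\subsection{Idea.} A centered measure $\eta$ can be written as the image of a probability measure $e^{-\varphi}d\xi$ under the gradient of the same convex function $\varphi$. This is the real form of the toric K\"ahler-Einstein equation; see Wang \& Zhu \cite{wz}, Berman \& Berndtsson \cite{bb} and Cordero-Erausquin \& Klartag \cite{ck}. We combine two known properties of $\varphi$. If $\eta$ is log-concave, the metric $D^2\varphi$ has Bakry-\'Emery curvature at least $1/2$, by a formula of Kolesnikov \cite{kol} (see also Klartag \cite{klartag}). Moreover, $D^2\varphi$ is a Stein kernel for $\eta$, as observed by Fathi \cite{fathi}.

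The first property gives a logarithmic Sobolev inequality. Our observation is that, for convex functions, the second bounds its energy term by an expression in which $\varphi$ no longer appears. We give the details, in a setting where the metric is complete.

\subsection{The potential.} We use Caffarelli's contraction theorem \cite{caf2}. Suppose $e^{-W}$ and $e^{-V}$ are probability densities on $\mathbb{R}^n$ with $D^2W\leq\beta I$ and $D^2V\geq\alpha I$ in the sense of distributions, where $\alpha,\beta>0$. Then the Brenier map \cite{brenier} from $e^{-W}$ to $e^{-V}$, which is the unique gradient of a convex function transporting the first measure to the second, is $\sqrt{\beta/\alpha}$-Lipschitz.

\begin{lemma}
Let $d\eta=e^{-V}dx$ be a centered probability measure with $V$ smooth and $aI\leq D^2V\leq bI$, where $a>0$. There is a smooth function $\varphi$ with $b^{-1}I\leq D^2\varphi\leq a^{-1}I$ such that $\nabla\varphi$ transports $e^{-\varphi}d\xi$ to $\eta$. It satisfies
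\begin{equation}\label{ke}
\log\det D^2\varphi=V(\nabla\varphi)-\varphi.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the set of $\varphi\in C^{1,1}_{\rm loc}(\mathbb{R}^n)$ with $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $b^{-1}I\leq D^2\varphi\leq a^{-1}I$. It is convex, and compact under locally uniform convergence. For $\varphi\in\mathcal{K}$, let $\nabla\psi$ be the Brenier map from the normalized measure $e^{-\varphi}d\xi$ to $\eta$. By the contraction theorem, $\nabla\psi$ is $a^{-1}$-Lipschitz and its inverse is $b$-Lipschitz. Hence
$$T\varphi=\psi-\psi(0)-\langle\nabla\psi(0),\cdot\rangle\in\mathcal{K}.$$

The map $T$ is continuous. Indeed, if $\varphi_j\to\varphi$, then the normalized measures converge in total variation. The maps $\nabla\psi_j$ are uniformly Lipschitz and have mean $0$ with respect to these measures, so they are locally bounded. Every subsequential limit is the gradient of a convex function transporting the limit measure to $\eta$, and so it equals $\nabla\psi$.

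By the Schauder-Tychonoff theorem, $T$ has a fixed point $\varphi$. Add a constant so that $\int e^{-\varphi}=1$. For some vector $v$, the map $\nabla\varphi+v$ transports $e^{-\varphi}d\xi$ to $\eta$. Since $\int\nabla\varphi\,e^{-\varphi}=0$ and $\eta$ is centered, $v=0$. Equation \eqref{ke} is the change of variables formula. Its right side is locally Lipschitz, so $\varphi\in C^{2,\alpha}_{\rm loc}$ by \cite{caf1}, and $\varphi$ is smooth by Schauder estimates.
\end{proof}

\subsection{Proof of Theorem 3.}

\begin{proof}
Assume first that $\eta$ is as in Lemma 3, and that $g$ is smooth with bounded first and second derivatives. Subscripts denote partial derivatives, repeated indices are summed, and derivatives of $V$ and $g$ are evaluated at $\nabla\varphi$. Let $(\varphi^{ij})$ be the inverse of $(\varphi_{ij})$ and set
$$\Gamma(u)=\varphi^{ij}u_iu_j,\qquad Lu=\varphi^{ij}u_{ij}-V_ju_j.$$
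Differentiating \eqref{ke} once gives $\varphi^{ij}\varphi_{ijk}=V_j\varphi_{jk}-\varphi_k$. It follows that $Lu=e^{\varphi}\partial_i(e^{-\varphi}\varphi^{ij}u_j)$. Thus $L$ is the weighted Laplacian of the Riemannian manifold $(\mathbb{R}^n,D^2\varphi)$ with the measure $e^{-\varphi}d\xi$. The Hessian bounds make this manifold complete.

We compute $\Gamma_2(u)=\frac12L\Gamma(u)-\varphi^{ij}u_i(Lu)_j$ at a given point. After a linear change of the variable $\xi$ and the dual change of $x$, we may assume that $\varphi_{ij}=\delta_{ij}$ at this point. Differentiating \eqref{ke} a second time gives $L\varphi_{ij}=\varphi_{ikl}\varphi_{jkl}+V_{ij}-\delta_{ij}$ there. Hence
$$\partial_k\varphi^{ij}=-\varphi_{ijk},\qquad L\varphi^{ij}=\varphi_{ikl}\varphi_{jkl}-V_{ij}+\delta_{ij},\qquad (Lu)_i=Lu_i-\varphi_{ikl}u_{kl}-V_{ij}u_j.$$
With $R_{kl}=\varphi_{ikl}u_i$, we obtain
\begin{align*}
\Gamma_2(u)&=\tfrac12\left(R_{kl}R_{kl}-V_{ij}u_iu_j+u_iu_i\right)-2R_{kl}u_{kl}+u_{kl}u_{kl}+R_{kl}u_{kl}+V_{ij}u_iu_j\\
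&=\left\|D^2u-\tfrac12R\right\|^2+\tfrac14\|R\|^2+\tfrac12V_{ij}u_iu_j+\tfrac12\Gamma(u)\geq\tfrac12\Gamma(u).
\end{align*}
The Bakry-\'Emery theorem \cite{be,bgl} says that $\Gamma_2\geq\kappa\Gamma$, with $\kappa>0$, on a complete weighted manifold of total mass 1 implies $\Ent(u^2)\leq(2/\kappa)\int\Gamma(u)$. We apply it to the Lipschitz function $u=g(\nabla\varphi)$ and get
$$\Ent_\eta(g^2)\leq4\int\varphi_{ij}\,g_ig_j~e^{-\varphi}d\xi.$$
Since $g$ is convex and nonnegative, $\varphi_{ij}\,g\,g_{ij}\geq0$. An integration by parts now gives
\begin{align*}
\int\varphi_{ij}\,g_ig_j~e^{-\varphi}d\xi&\leq\int\varphi_{ij}\,(g_ig_j+g\,g_{ij})~e^{-\varphi}d\xi=\int\frac{\partial}{\partial\xi_i}\big[(g\,g_i)(\nabla\varphi)\big]~e^{-\varphi}d\xi\\
&=\int\varphi_i\,g\,g_i~e^{-\varphi}d\xi=\int g\,\langle x,\nabla g\rangle~d\eta.
\end{align*}

It remains to remove the extra assumptions. Write $d\eta=e^{-V}dx$ with $V$ convex and lower semicontinuous, possibly taking the value $+\infty$. Take the function $\inf_y\{V(y)+|x-y|^2/(2\varepsilon)\}$, convolve it with an even mollifier supported in the ball of radius $\varepsilon$, and add $\varepsilon|x|^2/2$. The result $V_\varepsilon$ is smooth and satisfies $\varepsilon I\leq D^2V_\varepsilon\leq(\varepsilon+\varepsilon^{-1})I$. As $\varepsilon\to0$, the functions $e^{-V_\varepsilon}$ converge pointwise to $e^{-V}$ under a common exponentially decaying majorant.

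After normalization their centers of mass $m_\varepsilon$ tend to $0$. The inequality holds for them with $x-m_\varepsilon$ in place of $x$, and it passes to the limit by dominated convergence. Finally, a general $g$ is approximated by its mollifications. These converge uniformly, and their gradients converge boundedly almost everywhere.
\end{proof}

\subsection{Proof of the Corollary.}

\begin{proof}
By Gr\"unbaum's inequality, $0$ is an interior point of $B$. The gauge $N(x)=\inf\{s>0:x\in sB\}$ is therefore convex and Lipschitz, and $\langle x,\nabla N\rangle=N$ almost everywhere. Let $\Lambda=\log(1/P)$. For $s\geq1$ put
$$g=(N-s)_+,\qquad P(s)=\eta(N>s)\leq P,\qquad G(s)=\int g~d\eta.$$
Since $g$ vanishes outside a set of measure at most $P$, Jensen's inequality gives $\Ent_\eta(g^2)\geq\Lambda\int g^2d\eta$. Also $g\langle x,\nabla g\rangle=g^2+sg$. Theorem 3 thus implies
$$(\Lambda-4)\int g^2d\eta\leq4sG(s).$$
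By the Cauchy-Schwarz inequality, $G(s)^2\leq P(s)\int g^2d\eta$. Therefore
$$G(s)\leq\frac{4s}{\Lambda-4}P(s).$$
Taking $s=1$ and using $(k-1)P(k)\leq G(1)$ proves \eqref{borell}.

Since $G'(s)=-P(s)$ almost everywhere, the same estimate integrates to $G(s)\leq G(1)s^{1-\Lambda/4}$. Hence
$$P(2s)\leq\frac{G(s)}{s}\leq\frac{4P}{\Lambda-4}\,s^{-\Lambda/4}.$$
For $\Lambda\geq8$ and $s=e^4$ the right side is at most $P^2$, and $2e^4<110$.
\end{proof}

\section{Proof of Theorem 4}

\subsection{The inequality.} We use the notation of \S2.2. Berwald's inequality \cite{berwald} states that a concave function $u\geq0$ on the $(n-1)$-dimensional convex set $D$ satisfies $\langle u^2\rangle\leq\frac{2n}{n+1}\langle u\rangle^2$. In other words, the bilinear form
$$Q(u,v)=\frac{2n}{n+1}\langle u\rangle\langle v\rangle-\langle uv\rangle$$
satisfies $Q(u,u)\geq0$ for such functions.

\begin{proof}
We may assume that $f$ is not constant. By \eqref{cauchy}, it suffices to prove the inequality for $\nu_\omega$ when $\omega$ is not orthogonal to $\nabla f$. Let $\alpha(x)\geq\beta(x)\geq0$ be the values of $f$ at the endpoints of the chord above $x$. Then $\alpha$ is concave and $k=\alpha-\beta$ is a positive multiple of $\ell$. Moreover,
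$$\int f~d\mu=\frac{\langle k(2\alpha-k)\rangle}{2\langle k\rangle},\qquad\int f~d\nu_\omega=\frac{\langle2\alpha-k\rangle}{2}.$$
So we have to show that $2Q(k,\alpha)\geq Q(k,k)$. Let $t=\langle k\rangle/\langle\alpha\rangle\in(0,1]$. The function $k-t\alpha$ has mean $0$, so $Q(k-t\alpha,k-t\alpha)\leq0$. Expanding, and applying Berwald's inequality to $\alpha$ and to $k$, we get
$$2tQ(k,\alpha)\geq Q(k,k)+t^2Q(\alpha,\alpha)\geq Q(k,k)\geq tQ(k,k).$$
This proves the inequality.

If $f$ is affine with $\inf_\Omega f=0$, then $\inf_{\Omega_\lambda}f=f(m_{\partial\Omega})-\lambda f(m_\Omega)$. This gives the equivalence with the inclusion. The bound for $\|m_\Omega\|$ follows by applying the inequality to each coordinate.
\end{proof}

\subsection{An example.} Let $\Omega\subset\mathbb{R}^n_{\geq0}$ be the simplex with vertices
$$0,\quad e_1,\quad e_1+\varepsilon^2e_n,\quad\varepsilon e_2,\ \dots,\ \varepsilon e_{n-1}.$$
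As $\varepsilon\to0$, the two facets $x_n=0$ and $x_n=\varepsilon^2x_1$ carry all but a vanishing fraction of the surface area. Under $\mu$, the coordinate $x_1\in(0,1)$ has density proportional to $s(1-s)^{n-2}$. Under $\nu$, its limiting density is proportional to $(1-s)^{n-2}$. Thus
$$m_\Omega\to\frac{2}{n+1}\,e_1\qquad\mbox{and}\qquad m_{\partial\Omega}\to\frac1n\,e_1,$$
and the constant in Theorem 4 is optimal.

The same example gives the lower bound in Theorem 2, with dilations taken about $m_\Omega$. Let $n\to\infty$ after $\varepsilon\to0$. The two laws of $nx_1$ converge, with bounded second moments, to $se^{-s}ds$ and $e^{-s}ds$. Take $f=(nx_1-t)_+$ with $t=2+\theta/(1-\theta)$. The boundary average tends to $e^{-t}$. The average over the dilated domain tends to
$$\int_0^\infty\big(2+\theta(s-2)-t\big)_+\,se^{-s}ds=\theta(t+3)e^{-t-1}\geq\frac{\theta}{e(1-\theta)}\,e^{-t}.$$

\section{Proof of Theorem 5}

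\subsection{Idea.} Fix $\omega$. For $x\in D$, let $I(x)$ be the integral of $f$ over the chord above $x$, and let $F(x)$ be the mean of the two endpoint values. The classical inequality gives $I\leq\ell F$. This is too weak near the center of $D$, where the chords are long. We move the excess along rays from the origin to the short chords near $\partial D$.

\begin{lemma}
Let $n\geq3$, $\Omega=-\Omega$, and let $f\geq0$ be convex with $f(0)=0$. Fix $v\in\partial D$ and write $\ell(s)$, $I(s)$, $F(s)$ for the values at $sv$. With $L=\int_0^1\ell(s)\,ds$, we have
$$\int_0^1I(s)s^{n-2}ds\leq L\int_0^1F(s)s^{n-2}ds.$$
\end{lemma}

\begin{proof}
Rescale so that $\ell(0)=1$. Since $\ell$ is even and concave on $D$, the function $\ell(s)$ is concave and nonincreasing on $[0,1)$. If it is constant, we are done. Otherwise there is a unique $s_0\in(0,1)$ with $\ell(s_0)=L$. Comparing $\ell$ with the broken line through $(0,1)$, $(s,\ell(s))$ and $(1,0)$ gives $2L\geq s+\ell(s)$. In particular,
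\begin{equation}\label{broken}
2(\ell(s)-L)\leq1-s\qquad\mbox{and}\qquad L\geq s_0.
\end{equation}

Let $0<s<s_0<\sigma<1$ and $r=s/\sigma$. Let $z$ be the midpoint of the chord above $\sigma v$. The chord above $0$ is centered at the origin. By convexity, the chord above $sv$ therefore contains a segment centered at $rz$ of length
$$\rho=r\ell(\sigma)+1-r\geq r(1-\sigma)+1-r=1-s.$$
Split the chord at $rz$. Both pieces have length at most $\ell(s)-\rho/2$, and $f(rz)\leq rf(z)\leq rF(\sigma)$. The classical inequality on the two pieces gives
$$I(s)\leq\frac{\ell(s)}{2}\,rF(\sigma)+\left(\ell(s)-\frac\rho2\right)F(s).$$
By \eqref{broken}, the number $\tau=2(\ell(s)-L)/\rho$ lies in $[0,1]$. We add $\tau$ times this estimate to $1-\tau$ times the estimate $I(s)\leq\ell(s)F(s)$. Using $\ell(s)\leq1$, we get
$$I(s)-LF(s)\leq\frac{s(\ell(s)-L)}{\sigma\rho}F(\sigma).$$
Since $\sigma\rho=\sigma-s(1-\ell(\sigma))\geq\sigma-s_0(1-\ell(\sigma))$, it follows that
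\begin{equation}\label{pair}
\big(I(s)-LF(s)\big)_+\,\big[\sigma-s_0+s_0\ell(\sigma)\big]\leq s(\ell(s)-L)F(\sigma).
\end{equation}

We average \eqref{pair} over $\sigma\in(s_0,1)$ with respect to the probability density $k/M$, where
$$k=L-\ell,\qquad M=\int_{s_0}^1k=\int_0^{s_0}(\ell-L).$$
As $k$ is increasing, the mean of $\sigma-s_0$ is at least $(1-s_0)/2$.

We claim that the mean of $\ell(\sigma)$ is at least $L/3$. Since $k$ is convex and $k(s_0)=0$, the function $\psi(t)=|\{\sigma\in(s_0,1):k(\sigma)>t\}|$ is convex on $[0,L]$, and $\psi(L)=0$. So $\psi(t)/(L-t)$ is nonincreasing. Chebyshev's integral inequality with weight $L-t$ then gives
$$\int_{s_0}^1k^2=2\int_0^Lt\psi(t)~dt\leq\frac{2L}{3}\int_0^L\psi(t)~dt=\frac{2L}{3}M,$$
which is the claim.

By \eqref{broken}, the bracket in \eqref{pair} thus has mean at least $(1-s_0)/2+s_0^2/3\geq s_0/3$. Therefore
$$I(s)-LF(s)\leq\frac{3s(\ell(s)-L)}{s_0M}\int_{s_0}^1kF.$$
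Because $\ell-L$ is nonincreasing, $\int_0^{s_0}(\ell-L)s^{n-1}ds\leq Ms_0^{n-1}/n$. Using $n\geq3$ and $kF\leq LF-I$, we conclude that
$$\int_0^{s_0}(I-LF)s^{n-2}ds\leq\frac3n\,s_0^{n-2}\int_{s_0}^1kF\leq\int_{s_0}^1(LF-I)\sigma^{n-2}d\sigma.\qedhere$$
\end{proof}

\subsection{Proof of Theorem 5.}

\begin{proof}
We first show that $L\leq(n-1)\langle\ell\rangle$ for every $v\in\partial D$. Choose a linear function $\phi$ with $\phi(v)=1$ and $|\phi|\leq1$ on $D$. The slice $D_s=D\cap\{\phi=s\}$ has dimension $n-2$ and contains $sv$. Comparison with a cone shows that the mean of $\ell$ over $D_s$ is at least $\ell(sv)/(n-1)$. Both $\ell(sv)$ and $|D_s|$ are even in $s$ and nonincreasing in $|s|$, the latter by the Brunn-Minkowski inequality. Hence
$$(n-1)\langle\ell\rangle\geq\frac{\int_0^1\ell(sv)|D_s|~ds}{\int_0^1|D_s|~ds}\geq L.$$

Suppose that $f\geq0$ and $f(0)=0$. Lemma 4 and polar coordinates in $D$ give $\langle I\rangle\leq(n-1)\langle\ell\rangle\langle F\rangle$. This says that $\int f\,d\mu\leq(n-1)\int f\,d\nu_\omega$, and by \eqref{cauchy} the same holds for $\nu$. For an arbitrary convex $f$, we subtract a supporting affine function at $0$ and obtain
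$$\int f~d\mu-f(0)\leq(n-1)\left(\int f~d\nu-f(0)\right).$$
Applying this to $\max(f,0)$ proves the inequality.

For sharpness, use coordinates $(s,x',y)\in\mathbb{R}\times\mathbb{R}^{n-2}\times\mathbb{R}$ and let $h=1-|x'|$. For $\delta,\varepsilon>0$, consider the symmetric convex domain
$$\Omega=\left\{|s|<1+\delta h,\ |y|<\varepsilon h\right\}$$
and the function $f=(s-t)_+$ with $1<t<1+\delta$. Let $D$ be the projection of $\Omega$ along the $y$-axis. The average of $f$ over $\Omega$ is $\langle fh\rangle/\langle h\rangle$. As $\varepsilon\to0$, its average over $\partial\Omega$ tends to $\langle f\rangle$. As $t\to1+\delta$, the support of $f$ in $D$ shrinks to the point $(1+\delta,0)$, where $h=1$. The ratio of the two averages then tends to $1/\langle h\rangle$. Finally, as $\delta\to0$, $\langle h\rangle$ tends to the mean of $1-|x'|$ over the unit ball of $\mathbb{R}^{n-2}$, which is $1/(n-1)$.
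\end{proof}

\begin{thebibliography}{99}

\bibitem{be} D. Bakry and M. \'Emery, Diffusions hypercontractives, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123 (1985), 177--206.

\bibitem{bgl} D. Bakry, I. Gentil and M. Ledoux, Analysis and Geometry of Markov Diffusion Operators, Springer, 2014.

\bibitem{beck} T. Beck, B. Brandolini, K. Burdzy, A. Henrot, J. Langford, S. Larson, R. Smits and S. Steinerberger, Improved bounds for Hermite-Hadamard inequalities in higher dimensions, J. Geom. Anal. 31 (2021).

\bibitem{bb} R. Berman and B. Berndtsson, Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano varieties, Ann. Fac. Sci. Toulouse Math. 22 (2013), 649--711.

\bibitem{berwald} L. Berwald, Verallgemeinerung eines Mittelwertsatzes von J. Favard f\"ur positive konkave Funktionen, Acta Math. 79 (1947), 17--37.

\bibitem{borell} C. Borell, Convex measures on locally convex spaces, Ark. Mat. 12 (1974), 239--252.

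\bibitem{brenier} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{caf1} L. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, Ann. of Math. 131 (1990), 135--150.

\bibitem{caf2} L. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, Comm. Math. Phys. 214 (2000), 547--563.

\bibitem{ck} D. Cordero-Erausquin and B. Klartag, Moment measures, J. Funct. Anal. 268 (2015), 3834--3866.

\bibitem{fathi} M. Fathi, Stein kernels and moment maps, Ann. Probab. 47 (2019), 2172--2185.

\bibitem{grun} B. Gr\"unbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, Pacific J. Math. 10 (1960), 1257--1261.

\bibitem{guedon} O. Gu\'edon, Kahane-Khinchine type inequalities for negative exponent, Mathematika 46 (1999), 165--173.

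\bibitem{klartag} B. Klartag, Logarithmically-concave moment measures I, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116 (2014), 231--260.

\bibitem{kol} A. Kolesnikov, Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures, Discrete Contin. Dyn. Syst. 34 (2014), 1511--1532.

\bibitem{kl} N. Kravitz and M. Lee, Hermite-Hadamard inequalities for nearly-spherical domains, arXiv:2307.05875.

\bibitem{larson} S. Larson, A sharp multidimensional Hermite-Hadamard inequality, Int. Math. Res. Not., arXiv:2005.01853.

\bibitem{lot} A. S. Lotnikov, Mean distance between points inside and on the boundary of a convex body, arXiv:2608.14848.

\bibitem{ls} L. Lov\'asz and M. Simonovits, Random walks in a convex body and an improved volume algorithm, Random Structures Algorithms 4 (1993), 359--412.

\bibitem{lv} L. Lov\'asz and S. Vempala, The geometry of logconcave functions and sampling algorithms, Random Structures Algorithms 30 (2007), 307--358.

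\bibitem{lu} J. Lu and S. Steinerberger, A dimension-free Hermite-Hadamard inequality via gradient estimates for the torsion function, Proc. Amer. Math. Soc. 148 (2020), 673--679.

\bibitem{mrty} S. Myroshnychenko, D. Ryabogin, K. Tatarko and V. Yaskin, The sharp bound on the distance between the centers of mass of a convex body and its boundary, arXiv:2611.11635.

\bibitem{naz} F. Nazarov, unpublished argument on MathOverflow, as reported in \cite{kl}.

\bibitem{nry} F. Nazarov, D. Ryabogin and V. Yaskin, On the maximal distance between the centers of mass of a planar convex body and its boundary, arXiv:2305.15646.

\bibitem{past} P. Pasteczka, Jensen-type geometric shapes, arXiv:1804.03688.

\bibitem{shen} E. Shen, The Zaporozhets-Tarasov conjecture on mean distances, arXiv:2608.06470.

\bibitem{stein} S. Steinerberger, The Hermite-Hadamard inequality in higher dimensions, J. Geom. Anal. 30 (2020), 466--483.

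\bibitem{strassen} V. Strassen, The existence of probability measures with given marginals, Ann. Math. Statist. 36 (1965), 423--439.

\bibitem{tsuji} H. Tsuji, Analytic aspects of the dilation inequality for symmetric convex sets in Euclidean spaces, Electron. J. Probab. 29 (2024).

\bibitem{wz} X.-J. Wang and X. Zhu, K\"ahler-Ricci solitons on toric manifolds with positive first Chern class, Adv. Math. 188 (2004), 87--103.

\end{thebibliography}

\end{document}
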